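\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
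\newcommand{\Cois}{\mathrm{Cois}}
\newcommand{\CoisCorr}{\mathrm{CoisCorr}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Thick}{\mathrm{Thick}}
\newcommand{\LagThick}{\mathrm{LagThick}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\COSPAN}{\mathrm{COSPAN}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\dArt}{\mathrm{dArt}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Coisotropic correspondences and Lagrangian thickenings}
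\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melani and Safronov identified non-degenerate shifted coisotropic structures with shifted Lagrangian structures. We remove the non-degeneracy hypothesis and make the comparison compatible with all iterated intersections. For every $n$ and $m$, the symmetric monoidal $(\infty,m)$-category of $n$-shifted coisotropic correspondences between derived Artin stacks is equivalent to that of Lagrangian correspondences between $(n+1)$-shifted Lagrangian thickenings. As applications we compute the thickening of a coisotropic intersection and construct gauge transformations of coisotropic correspondences.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Melani and Safronov \cite{MS2} proved that two $n$-shifted coisotropic morphisms intersect in an $(n-1)$-shifted Poisson stack, and that non-degenerate coisotropic structures are equivalent to Lagrangian structures. In this paper we drop the non-degeneracy hypothesis from the second statement, in a way which is coherently compatible with the first. We show the following:
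\begin{itemize}
\item An $n$-shifted coisotropic correspondence of any order, however degenerate, amounts to an $(n+1)$-shifted Lagrangian correspondence between formal thickenings.
\item This identification respects products and all compositions.
\item The correspondence is non-degenerate exactly when the thickenings are de Rham stacks.
\end{itemize}

\subsection*{Coisotropic correspondences}

By Poisson additivity \cite{Sa}, an $n$-shifted Poisson algebra $A$ is an associative algebra in $\bP_n$-algebras. A coisotropic structure on $A\to B$ makes $B$ a module over it. Replacing modules by iterated bimodules, Haugseng, Melani and Safronov \cite{HMS} built a symmetric monoidal $(\infty,m)$-category $\CoisCorr^n_m$. Its objects are $n$-shifted Poisson stacks and its $j$-morphisms are $j$-fold coisotropic correspondences. Its composition extends the intersection theorem \cite[Theorem 3.6]{MS2}. The symplectic counterpart $\Lag^n_m$ is constructed in \cite{Ha1,CHS}.

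The equivalence $\Cois^{nd}(f,n)\simeq\mathrm{Lagr}(f,n)$ of \cite[Theorem 4.22]{MS2} builds on \cite{CPTVV,Pri1,Pri2}. It treats one morphism at a time and excludes degenerate structures. Compatibility with composition is the subject of \cite[Conjecture 3.4.4]{HMS}, again for non-degenerate structures only.

\subsection*{Lagrangian thickenings}

Costello and Rozenblyum proposed to describe an arbitrary $n$-shifted Poisson structure on $X$ by a formal thickening $X\to Y$ with an $(n+1)$-shifted Lagrangian structure, where $Y$ is the space of symplectic leaves; see \cite[Conjecture 3.4]{Ca}. Spaide \cite{Sp} takes this as a definition. In his approach a coisotropic structure on $L\to X$ is a square
\[
\xymatrix{L\ar[r]\ar[d] & X\ar[d]\\ L'\ar[r] & Y}
\]
in which $L\to L'$ is a thickening and both $L'\to Y$ and $L\to L'\times_YX$ are Lagrangian. Pym and Safronov \cite[Proposition 7.7]{PS} verified this description for submanifolds of ordinary Poisson manifolds. Tomi\'c \cite{To1,To2} proved the conjecture for shifted Poisson structures. His theorem is the closest earlier result, and corresponds to the case $m=0$ of ours (see Theorem \ref{thm:main}).

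\begin{theorem}
For all $n\in\mathbb Z$ and $m\geq0$ there is an equivalence of symmetric monoidal $(\infty,m)$-categories
\[\CoisCorr^n_m\simeq\LagThick^{n+1}_m\]
over the category of iterated spans of derived Artin stacks.
\end{theorem}

The right-hand side consists of iterated spans of isotropic thickenings which are Lagrangian, and its composition is the fiber product. The thickening attached to a $j$-fold correspondence with apex $X_c$ and boundary $\partial X_c$ is given by the relative polyvectors $\Sym(\bT_{X_c/\partial X_c}[j-n-1])$ with the differential $[\pi,-]$.

Here are some consequences, proved in Section \ref{sect:stacks}.
\begin{itemize}
\item (Intersections). The thickening of a coisotropic intersection $L_1\times_XL_2$ is the Lagrangian intersection $L_1'\times_YL_2'$.
\item (Non-degenerate structures). The non-degenerate part of $\CoisCorr^n_m$ is equivalent to $\Lag^n_m$, as predicted in \cite[Section 3.4]{HMS}. For a single morphism this is the statement of \cite[Theorem 4.22]{MS2}.
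\item (Gauge transformations). Isotropic correspondences $\beta$ act on coisotropic ones by $\pi^\sharp\mapsto(1+\pi^\sharp\beta^\sharp)^{-1}\pi^\sharp$ whenever the inverse exists. For Poisson manifolds this operation is due to \v Severa and Weinstein \cite{SW}.
\end{itemize}

We describe thickenings by their graded mixed algebras, that is, as derived foliations. Their integration to formal stacks is discussed in \cite{To2} and is not needed here. We define coisotropic structures through modules, as in \cite{CPTVV,HMS}, and never use the operad $\bP_{[n+1,n]}$. In particular, we do not check that our equivalence is homotopic to that of \cite{MS2} where both are defined.

\subsection*{Local polyvectors}

The main difficulty is that polyvectors are not functorial, while the theorem involves infinitely many coherences. We show that coisotropic structures on an iterated cospan are the Maurer--Cartan elements of a graded Lie algebra $\g$ of \emph{local} polyvectors (Theorem \ref{thm:MC}). This is a combinatorial analogue of the coisson structures of Beilinson and Drinfeld \cite{BD}. The Lie algebra $\g$ acts on a diagram of shifted cotangent bundles and preserves its canonical form. We prove that $\g$ is the whole Lie algebra of symmetries of positive weight. Viewing a Lagrangian thickening as a deformation of a cotangent bundle follows \cite{CS,To1}.

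\section{Recollections}

This section fixes conventions and recalls the definition of $\CoisCorr^n_m$.

\subsection{Notations}

\begin{itemize}
\item $k$ is a field of characteristic zero. We fix $n$ and $m$ and put $d=n+1-m$. Derived Artin stacks are locally of finite presentation over $k$ and form the $\infty$-category $\dArt$. We enlarge the universe when necessary.

\item $M$ is a symmetric monoidal model dg category as in \cite[Section 1.1]{MS1} in which every object is fibrant. We fix a cofibrant invertible object $\ell$ with trivial symmetry on $\ell\otimes\ell$, and write $N\{j\}=N\otimes\ell^{-1}[j]$.

\item $D$ is a commutative algebra in $M$. Algebras, modules and differentials are relative to $D$. We write $\Hom$ for complexes of morphisms, $\uHom$ for internal ones, and $\Gamma=\Hom(D,-)$.

\item $\cC$ is the $\infty$-category of commutative $D$-algebras with dualizable cotangent complex. $\cP$ is the symmetric monoidal $\infty$-category of $\bP_d$-algebras with bracket $A\otimes A\to A\otimes\ell[1-d]$ whose underlying algebra lies in $\cC$.

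\item $V(p)$ is the weight $p$ part of a graded object, and $k(1)$ is $k$ in weight $1$. Lie brackets have weight $0$. Graded mixed objects are modules over the abelian Lie algebra $\fe=k(1)[-1]$. For $\g$ in positive weights, $\MC(\g)=\Map(\fe,\g)$ is its Maurer--Cartan space.

\item $\DR(A)=\Sym_A(\bL_A[-1])$ is the de Rham algebra. Its grading is called the \emph{form degree}, and $\DR^{\geq r}$ is the product total complex in form degrees $\geq r$.
\end{itemize}

A \emph{$p$-vector} on $A$ is an element of $\Hom_A(\Sym^p_A(\Omega^1_A\{d\}),A\{d\})$. With the Schouten bracket, and with $p$-vectors in weight $p-1$, polyvectors form a graded dg Lie algebra. A Maurer--Cartan element of positive weight is an $L_\infty$-structure given by multiderivations. Commutative algebras with such a structure are the algebras over a Hopf operad $\widehat{\bP}_d$ quasi-isomorphic to $\bP_d$. Under tensor product the Maurer--Cartan elements add.

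\begin{thm}[{\cite{Me}, \cite[Theorem 4.5]{MS1}}]\label{thm:melani}
Let $A$ be any cofibrant commutative algebra, and let $\g$ be its Lie algebra of polyvectors of positive weight. The map just described identifies $\MC(\g)$ with the space of lifts of $A$ to a $\bP_d$-algebra.
\end{thm}

The references treat trivial $\ell$. The general case follows by descent along the split map $D\to\bigoplus_{i\in\mathbb Z}D\otimes\ell^i$, which trivializes $\ell$.

\subsection{Cospans and bimodules}

Let $I=([i_1],\dots,[i_m])\in\Delta^m$. A \emph{box} in $I$ is a product of non-empty intervals, and $\Sigma_I$ is the poset of boxes under inclusion. A box is \emph{elementary} if all its sides have length at most $1$, and a \emph{unit box} if they all have length $1$. A map in $\Delta^m$ sends a box to the box spanned by its image. We put $\one=([1],\dots,[1])$.

An \emph{$I$-cell} in $\cC$ is a diagram $A\colon\Sigma_I\to\cC$ which is left Kan extended from the elementary boxes. The spaces of cells form an $m$-uple Segal space $\COSPAN_m(\cC)$. For elementary $c$ we put $\partial A_c=\colim_{c'\subsetneq c}A_{c'}$.

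Let $K_I=(\Delta^m_{/I})^{op}$, with objects $x\colon I_x\to I$. A morphism $x\to y$ is a map $\psi\colon I_y\to I_x$ over $I$. It sends a unit box $b$ of $I_x$ to the unit box $b'$ of $I_y$ with $b\subset\psi(b')$, if there is one. This defines a functor $K_I\to\Fin_*$. The morphism is \emph{inert} if $\psi$ is the inclusion of a box.

Let $K_I^p$ be the category of tuples $(x;b_1,\dots,b_p)$, where the $b_a$ are unit boxes of $I_x$. Morphisms are required to send each marked box to the corresponding one. The box $x(b_a)\in\Sigma_I$ is the \emph{color} of $b_a$.

The Morita category of \cite{Ha2} comes from an $m$-uple Segal space $\ALG_m(\cP)$. Its $I$-cells are the functors $K_I\to\cP^\otimes$ over $\Fin_*$ which preserve inert maps and whose values on non-elementary colors are the relative tensor products of the elementary ones. Pullback along the color functor $K_I^1\to\Sigma_I$ gives $\COSPAN_m(\cC)\simeq\ALG_m(\cC)$ \cite[Section 2.6]{HMS}. The functor $\cP\to\cC$ is conservative and preserves relative tensor products. So the fiber of $\ALG_m(\cP)_I$ over an $I$-cell $A$ is
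\[\Cois(A)=\{\text{lifts of }K_I\to\cC^\otimes\text{ to }\cP^\otimes\}.\]
For $m=1$ and the cell $A\to B\leftarrow D$, this is the description of coisotropic structures in \cite[Corollary 1.7]{MS2}. We write $\Cospan_m$ and $\Alg_m$ for the underlying $m$-fold Segal spaces.

\subsection{Formal localization}\label{sect:formal}

For stacks we let $M$ be the category of complete filtered complexes \cite[Section 2]{CCN}, which models graded mixed complexes. We take for $\ell$ the line in filtration degree $2$. This filtration is unrelated to the weights used elsewhere in the paper.

To $\Spec S\to X_{DR}$, formal localization \cite[Section 2]{CPTVV} attaches a map of algebras $\bD(S)\to\cB_X(S)$ in $M$. By \cite[Theorem 2.2.2]{CPTVV}, the base change of $\mathrm{gr}\,\cB_X(S)$ along $\mathrm{gr}\,\bD(S)\to S_{red}$ is $\Sym(\bL_X|_{S_{red}})$. By the graded Nakayama lemma, $\cB_X(S)$ is therefore compatible with base change in $S$. Write $\cC_X$ and $\cP_X$ for the limits over $S$ of the categories $\cC$ and $\cP$ with $D=\bD(S)$. We use the following facts.
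\begin{enumerate}
\item[(F1)] Perfect complexes on $X$ embed naturally and monoidally in $\cB_X$-modules. The cotangent complex of $\cB_X$ corresponds to $\bL_X$ placed in filtration degree $1$. In particular $\cB_X\in\cC_X$.
\item[(F2)] Closed $2$-forms on $X$ and on $\cB_X$ agree naturally \cite[Proposition 2.4.15]{CPTVV}. They lie in filtration degree $\geq2$, so twisting by $\ell^{-1}$ does not change them.
\item[(F3)] The maps $f^*\cB_X\to\cB_Y$ turn finite limits of stacks into finite colimits of algebras \cite[proof of Theorem 3.6]{MS2}.
\end{enumerate}

Let $F$ be a presheaf on $\dArt$ of $\infty$-categories with pushouts, and let $\mathcal F\to\dArt^{op}$ be its cocartesian fibration. By \cite[Section 2.4]{HMS}, spans with coefficients satisfy
\begin{equation}\label{eq:HMS}
\Span_m(\dArt;\Cospan_mF)\simeq\Cospan_m(\mathcal F),
\end{equation}
naturally and compatibly with products. By (F3), $X\mapsto\cB_X$ thus gives the bottom arrow of the Cartesian square which defines coisotropic correspondences:
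\begin{equation}\label{eq:def}
\vcenter{\xymatrix{
\CoisCorr^n_m\ar[r]\ar[d] & \Span_m(\dArt;\Alg_m\cP_{(-)})\ar[d]\\
\Span_m(\dArt)\ar[r] & \Span_m(\dArt;\Cospan_m\cC_{(-)}).
}}
\end{equation}

\begin{remark}
In \cite{CPTVV,MS2,HMS} brackets are allowed to lower the filtration by means of the Ind-object $k(\infty)$. Following \cite{To2}, we give them filtration degree $-2$ instead. By (F1) a $p$-vector lowers the filtration by at most $p$, and $p\leq2(p-1)$ for $p\geq2$. So this twist already sees all the Tate polyvectors of \cite[Section 4.1]{MS2} with $p\geq 2$.
\end{remark}

\section{Lagrangian thickenings}

In this section we define the symplectic side of the comparison.

\subsection{Duality}\label{sect:duality}

Fix an $I$-cell $A$. By a \emph{module} we mean a diagram of modules over $A$. It is \emph{cocartesian} if it is induced from its restriction to the elementary boxes. For example, $\bL_A$ is cocartesian. We use three kinds of modules attached to a box $c$:
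\begin{itemize}
\item $F_c(W)$, for a $D$-module $W$, has value $A_{c'}\otimes W$ on the boxes $c'\supset c$;
\item $E_c(W)$, for an $A_c$-module $W$, has value $W$ on the boxes $c'\subset c$;
\item $S_c(W)$, for an $A_c$-module $W$, has value $W$ on $c$.
\end{itemize}
All other values are zero. The $F_c(W)$ with $c$ elementary generate the cocartesian modules under colimits. Every module is a finite extension of modules $S_c(W)$, and $S_c(W)$ is built by finitely many fibers and cofibers from the $E_{c'}(W)$ with $c'\subset c$.

Let $R_\bullet(c)$ be the cellular chain complex of the box $c$, whose cells are the elementary boxes in it. It is a projective resolution of the constant functor on $\Sigma_I$, natural in $I$. For a diagram $L$ put
\[\cI(L)=\Gamma\big(\lim\nolimits_{\Sigma_I}L\big)[m]=\Hom_{\Sigma_I}(R_\bullet,\Gamma L)[m].\]
This is a finite extension of the complexes $\Gamma L_c[m-\dim c]$ with $c$ elementary. For a module $L$ put
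\[\bar L_c=\big(\lim\nolimits_{c'\subset c}A_c\otimes_{A_{c'}}L_{c'}\big)[m].\]
In one direction, this limit is the fiber of the map from the sum over vertices to the sum over edges. Treating the directions in turn gives two facts.
\begin{itemize}
\item If $c$ is elementary of dimension $j$, then $\bar L_c[j-m]$ is the cofiber of $\colim_{c'\subsetneq c}A_c\otimes_{A_{c'}}L_{c'}\to L_c$. For $L=\bL_A$ it is $\bL_{A_c/\partial A_c}$.
\item If $L$ is cocartesian, then $\bar L_c$ is unchanged by pullback along the map $\hat c\colon\one\to I$ which picks out the endpoints of $c$.
\end{itemize}

\begin{lm}\label{lm:duality}
Let $L$ be a cocartesian module with dualizable values, $N$ a module, and $\lambda$ a cocycle in $\cI(N\otimes_AL)$. The following are equivalent.
\begin{enumerate}
\item The map $\lambda_*\colon\Hom_A(N,N')\to\cI(N'\otimes_AL)$ is an equivalence for all $N'$.
\item For every box $c$, the image of $\lambda$ in $\Gamma(N_c\otimes\bar L_c)$ identifies $N_c$ with the dual of $\bar L_c$.
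\item $N$ is cocartesian and (2) holds for elementary $c$.
\item $N$ is cocartesian and, for elementary $c$, the image of $\lambda$ in $\Gamma(\bar N_c\otimes L_c)$ identifies $\bar N_c$ with the dual of $L_c$.
\end{enumerate}
\end{lm}
\begin{proof}
For $N'=E_c(W)$ the map $\lambda_*$ is $\Hom(N_c,W)\to\Gamma(W\otimes\bar L_c)$. Hence (1) is equivalent to (2).

The target of $\lambda_*$ vanishes on all $S_c(W)$ with $c$ non-elementary. The source does so exactly when $N$ is cocartesian. In that case it remains to test either the $E_c(W)$ or the $S_c(W)$ with $c$ elementary. The former give (3). On the latter, $\lambda_*$ is a shift of $\Hom(\bar N_c,W)\to\Gamma(W\otimes L_c)$, which gives (4).
\end{proof}

We call such a $\lambda$ \emph{perfect}. By (3) and (4), perfectness is symmetric in $N$ and $L$. By (2) it is stable under pullback along any $I'\to I$, since the condition at $c$ depends only on the pullback along $\hat c$.

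\subsection{Definitions}

\begin{defn}
A \emph{thickening} of $A\in\cC$ is a graded mixed commutative algebra $Z$ with $Z(0)=A$, such that $Z(1)$ is a dualizable $A$-module and $\Sym_AZ(1)\to Z$ is an equivalence of graded algebras. An \emph{isotropic structure} on $Z$ is a map of graded mixed complexes
\[\omega\colon k(1)\longrightarrow\Gamma\,\DR^{\geq2}(Z)\{n+3\},\]
where the de Rham algebra is formed in graded mixed objects.
\end{defn}

One should think of $Z$ as the functions on a formal thickening $Y$ of $X=\Spec A$, filtered by the order of vanishing along $X$. Thus $\bL_{X/Y}=Z(1)[1]$. The map $\omega$ is a cocycle in the product of the weights $\geq1$, and the weight $0$ part of $\DR(Z)$ is $\DR(A)$. So $\omega$ is an $(n+1)$-shifted closed $2$-form on $Y$ with a null-homotopy on $X$.

\begin{lm}\label{lm:euler}
Let $Z=\Sym_AN$ as a graded algebra and let $\iota$ be contraction with the Euler derivation. Applying $\iota$ to the component of lowest form degree gives equivalences
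\[\DR^{\geq1}(Z)(p)\simeq Z(p)[-1]\quad(p\geq1),\qquad\DR^{\geq2}(Z)(1)\simeq N\otimes_A\bL_A[-2].\]
\end{lm}
\begin{proof}
By the Cartan formula $\DR^{\geq0}(Z)(p)$ is acyclic for $p\geq1$. So $\ddr\colon Z(p)[-1]\to\DR^{\geq1}(Z)(p)$ is an equivalence, and $\iota\,\ddr=p$ on $Z(p)$.

Next, $\bL_Z(1)$ is an extension of $N$ by $N\otimes_A\bL_A$, and $\ddr\colon N\to\bL_Z(1)$ splits it over $D$. Acyclicity then shows that $\ddr\colon N\otimes_A\bL_A[-2]\to\DR^{\geq2}(Z)(1)$ is an equivalence. On its source $\iota\,\ddr$ is the identity.
\end{proof}

Let $\cT$ be the $\infty$-category of pairs $(Z,\omega)$. It has pushouts, computed on algebras. It is symmetric monoidal under the tensor product of algebras and the sum of forms. Given an $I$-cell in $\cT$ over $A$, the weight $1$ part of its form corresponds by Lemma \ref{lm:euler} to a cocycle
\[\lambda\in\cI\big(Z(1)\otimes_A\bL_A\{d\}\big),\]
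which we call the \emph{symbol}.

\begin{defn}
A cell in $\cT$ is \emph{Lagrangian} if its symbol is perfect. We denote by $\LagThick(A)$ the space of Lagrangian cells over $A$.
\end{defn}

By Lemma \ref{lm:duality}, Lagrangian cells form an $m$-uple Segal subspace of $\COSPAN_m(\cT)$. It is closed under tensor products and base change in $D$.

Let $\Thick^{n+1}$ be the $\infty$-category of triples $(X,Z,\omega)$, where $X\in\dArt$ and $(Z,\omega)\in\cT_X$ lies over $\cB_X$. A morphism consists of $f\colon X\to X'$ and a map $f^*(Z',\omega')\to(Z,\omega)$ over $f^*\cB_{X'}\to\cB_X$. We write objects as $X\to Y$. By (F3) this category has fiber products.

\begin{defn}
$\LagThick^{n+1}_m\subset\Span_m(\Thick^{n+1})$ consists of the spans $X_c\to Y_c$ whose symbol induces an equivalence
\[\bT_{X_c/\partial X_c}\longrightarrow\bL_{X_c/Y_c}[n-j]\]
for every $j$ and every elementary box $c$ of dimension $j$.
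\end{defn}

By Lemma \ref{lm:duality}(4), this is equivalent to the usual Lagrangian condition on all the maps $X_c\to Y_c\times_{\partial Y_c}\partial X_c$. For $m=1$ we recover the squares in the introduction.

\subsection{Examples}

The basic example is the formal completion along a morphism. Closed forms on algebras are understood to be twisted by $\ell^{-1}$.

\begin{prop}\label{prop:completion}
Let $A'\to A$ be a morphism in $\cC$. An $(n+1)$-shifted isotropic structure on it, in the sense of \cite{PTVV}, naturally induces one on the thickening $\DR(A/A')$. Up to sign, its symbol is the usual tensor in $\bL_{A/A'}\otimes\bL_A$. For $A'=D$ this identifies isotropic structures on $\DR(A)$ with $n$-shifted closed $2$-forms on $A$.
\end{prop}
\begin{proof}
Put $Z=\DR(A/A')$, with mixed structure $\epsilon$, and view $A'$ as a graded mixed algebra in weight $0$. The map $A'\to Z$ sends $\DR^{\geq2}(A')$ to the realization of $\DR^{\geq2}(Z)$. It is compatible with the maps of both to $\DR^{\geq2}(A)$. Passing to fibers gives the construction.

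On cofibrant models, a closed form on $A'$ with primitive $h$ on $A$ is sent to $\pm\epsilon h$. The commutator of $\iota$ with the Lie derivative along $\epsilon$ is contraction with $\epsilon$, and $\iota h=0$. So the symbol is the image of the $2$-form component of $\pm h$ in $\bL_{A/A'}\otimes\bL_A$.

If $A'=D$, then $\bL_Z$ is the free graded mixed $Z$-module on $\bL_A$. Its tensor powers are free over $k[\epsilon]$ on objects of non-negative weight, so their realizations vanish. Hence the realization of $\DR^{\geq2}(Z)$ vanishes, which gives the last claim.
\end{proof}

\section{Local polyvectors}

The goal of this section is to describe $\Cois(A)$ as a Maurer--Cartan space, naturally in all the data.

\subsection{Local operations}

Let $N_1,\dots,N_p$ and $L$ be modules over an $I$-cell $A$, with $p\geq1$. Taking colors gives a module $N_1\boxtimes\dots\boxtimes N_p$ over the diagram of algebras $A^{\boxtimes p}$ on $K_I^p$. Let $\delta L$ be the module whose value at $(x;b,\dots,b)$ is $L_{x(b)}$, and which vanishes when the boxes are not all equal. The complex of \emph{local operations} is
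\[\cH(N_1,\dots,N_p;L)=\Hom_{A^{\boxtimes p}}(N_1\boxtimes\dots\boxtimes N_p,\delta L).\]

For $m=1$, an object of $K_I^p$ determines $p$ colors and a total preorder on $\{1,\dots,p\}$, the order of the boxes. Let $\Theta_I^p$ be the finite set of data arising in this way. We order it by enlarging colors and coarsening the preorder. For general $m$ we take the product over the directions. The modules above are pulled back from $\Theta_I^p$, and $\Theta_I^1=\Sigma_I$.

We use McCord's theorem \cite{Mc} in the following form. Let a space map to a poset $P$ so that the preimage of each $P_{\leq\theta}$ is open and contractible. Then the space has the weak homotopy type of $P$.

\begin{lm}\label{lm:theta}
For every surjection $I'\to I$, pullback along $K_{I'}^p\to\Theta_I^p$ is fully faithful on diagrams, and on modules over a diagram of algebras.
\end{lm}
\begin{proof}
It suffices to show that the preimage of each interval $[\theta',\theta]$ is weakly contractible. Indeed, the preimage of $\Theta_{\geq\theta'}$ is then coinitial over $\Theta_{\geq\theta'}$. This is the claim for maps out of a diagram or module which is free on a generator at $\theta'$, and these generate under colimits.

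We may assume $m=1$ and $I'=[i]$. A unit box of $[j]$ is the same as a surjection $[j]\to[1]$. So $K_{I'}^p$ is opposite to the category of those simplices of $\Delta^i\times(\Delta^1)^p$ which surject onto each $\Delta^1$. The non-degenerate ones are the open simplices of the standard triangulation which lie in
\[U=\{0\leq t_1\leq\dots\leq t_i\leq1\}\times\{0<s_1,\dots,s_p<1\}.\]
At a point of $U$ the preorder is that of the $s_a$, and the $a$-th color is $[\#\{t_j<s_a\},\#\{t_j\leq s_a\}]$. Put $t_0=0$ and $t_{i+1}=1$. Then this color lies in $[u,v]$ exactly when $t_u<s_a<t_{v+1}$. It contains $[u,v]$ exactly when $t_v\leq s_a\leq t_{u+1}$. Composition with $I'\to I$ forgets some of the $t_j$.

Thus the preimage of $[\theta',\theta]$ in $U$ is convex and non-empty. McCord's theorem, applied to its cover by open stars, shows that its poset of open simplices is weakly contractible. Passing from a simplex to the underlying non-degenerate one is an adjoint functor, so the same holds in $K_{I'}^p$.
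\end{proof}

In particular $\cH(N;L)=\Hom_A(N,L)$.

Pulling everything back along $x\colon I_x\to I$ makes $\cH$ and $\cI$ into functors on $K_I$. Call a functor $G$ from $K_I$ to complexes \emph{normal} if it inverts surjections. Call it \emph{Segal} if $G(x)$ is the limit of the $G(x|_c)$ over the elementary boxes $c$ of $I_x$. The functor $\cI$ has both properties.

For $x\colon\one\to I$ let $G^\circ(x)$ be the fiber of $G(x)\to\lim_{c\subsetneq\one}G(x|_c)$. A map of normal Segal functors is an equivalence as soon as it is one on all $G^\circ(x)$. To see this, use induction on the dimension $j$ of a face: the analogous fiber for that face is $G^\circ[m-j]$ evaluated on its degeneracy.

When $I=\one$ we abbreviate $B=A_\one$, $\bar N=\bar N_\one$ and $W_!=S_\one(W)$. There is a natural map $N\to\bar N_!$.

\begin{prop}\label{prop:local}
Let $N_1,\dots,N_p$ be cocartesian. Then $\cH(N_\bullet;L)$ is normal and Segal. For $I=\one$, both maps in
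\[\Hom_B(\bar N_1\otimes_B\dots\otimes_B\bar N_p,L_\one)\longleftarrow\cH\big((\bar N_1)_!,\dots,(\bar N_p)_!;L\big)\longrightarrow\cH^\circ(N_\bullet;L)\]
are equivalences. The first one is evaluation at $\id_\one\in K_\one$.
\end{prop}
\begin{proof}
Lemma \ref{lm:theta} gives normality and lets us compute on $\Theta_I^p$. We claim that
\begin{equation}\label{eq:vanish}
\cH\big(F_{c_1}(W_1),\dots,F_{c_p}(W_p);S_c(W)\big)=0
\end{equation}
if the $c_a$ are elementary and not all equal to $c$.

The module $\delta S_c(W)$ is supported at a single element $\theta_c$, so the claim is clear unless all $c_a\subset c$. In that case let $P$ be the poset of $\theta\leq\theta_c$ whose $a$-th color contains $c_a$ for all $a$. Our complex is the cochain complex of the pair $(P,P\setminus\theta_c)$ with coefficients in $\Hom(\bigotimes W_a,W)$.

This pair is a product over the directions. In some direction we may write $c=[0,i]$, where either $i\geq2$, or $i=1$ and some $c_a$ is a point. In that direction the preimage of $P$ in $U$ is convex. On it the linear function
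\[(t_i-t_1)+\sum_{c_a=\{0\}}(t_1-s_a)+\sum_{c_a=\{i\}}(s_a-t_i)\]
is non-negative, is not identically zero, and vanishes exactly over $\theta_c$. So the preimage of $P\setminus\theta_c$ is convex and non-empty. The same is true for each $P_{\leq\theta}$. By McCord's theorem $P\setminus\theta_c$ is weakly contractible, which proves \eqref{eq:vanish}.

Restricting $\cH$ to a box $c$ amounts to replacing $L$ by its quotient supported on the boxes inside $c$. Hence the fiber of the Segal map is $\cH(N_\bullet;L')$, where $L'$ is the part of $L$ supported on the non-elementary boxes. It vanishes by \eqref{eq:vanish}.

In the same way $\cH^\circ(N_\bullet;L)=\cH(N_\bullet;(L_\one)_!)$. It suffices to check the second map for $N_a=F_{c_a}(W_a)$. If all $c_a=\one$ it is the identity, and otherwise both sides vanish. The first map is an equivalence because $(\bar N_1)_!\boxtimes\dots\boxtimes(\bar N_p)_!$ is supported at the largest element of $\Theta^p_\one$.
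\end{proof}

\subsection{Strict models}\label{sect:strict}

To obtain Lie brackets we use a variant of Szumi\l o's frames \cite{Sz}. For a category $K$, let $\Sd K$ be the category of all simplices of its nerve and injective maps between them. It maps to $K$ by taking the last vertex. Fix an auxiliary $[s]\in\Delta$ and put
\[J=\Sd K_I\times[s],\qquad J^p=J\times_{K_I}K_I^p.\]

\begin{lm}\label{lm:sd}
The functor $J\to K_I$ is a localization after any base change. So is $\tau/J\to x/K_I$, for every $\tau\in J$ with image $x$.
\end{lm}
\begin{proof}
The factor $[s]$ and its undercategories are contractible, so we may take $s=0$. The functor $\Sd[r]\to[r]$ has the section $i\mapsto(0,1,\dots,i)$. For a simplex $\tau$ with last vertex $i$, let $\tau^+$ be obtained by adding one more copy of each of $0,\dots,i$. The natural maps $\tau\to\tau^+\leftarrow(0,\dots,i)$ lie over identities. This proves the first claim with $[r]$ in place of $K_I$.

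As a simplicial space, the nerve of $\Sd K$ is the colimit of the nerves of $\Sd[r]$ over the simplices of $K$. Colimits of simplicial spaces commute with base change, and localizations are stable under colimits. This proves the first claim.

For the second, map $\Sd(x/K_I)$ to $\tau/J$ by appending a simplex to $\tau$. Map back by deleting all vertices before the last vertex of $\tau$. Both composites are connected to the identity by natural face inclusions lying over identities of $x/K_I$. So the first claim, applied to $x/K_I$, concludes.
\end{proof}

A \emph{resolution} of an $I$-cell is a projectively cofibrant diagram of commutative algebras on $J^1$ which represents its pullback. We denote it again by $A$, and we represent modules by diagrams on $J^1$ as well. The module $\Omega^1_A$ is cofibrant. Let $C$ be the functor on $J$ which sends a simplex to its complex of simplicial chains. It is a cofibrant resolution of the constant functor.

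\begin{lm}\label{lm:cofibrant}
If the modules $N_a$ are cofibrant, then so are $N_1\boxtimes\dots\boxtimes N_p$ on $J^p$ and $C\otimes N_1$ on $J^1$.
\end{lm}
\begin{proof}
It suffices to show that $(\tau;b_\bullet)\mapsto\prod_aJ^1(u_a,(\tau,b_a))$ is a disjoint union of corepresentable functors. An element determines $p$ faces of $\tau$. It comes in a unique way from the face which is their union, where in the factor $[s]$ we take the maximum. The same argument applies to $C\otimes N_1$.
\end{proof}

By Lemmas \ref{lm:sd} and \ref{lm:cofibrant}, $\cH(N_\bullet;L)$ is computed by strict maps on $J^p$. We call these \emph{local families}. A local family consists of multilinear maps
\[\xi_u\colon N_1(u)\otimes_{A(u)}\dots\otimes_{A(u)}N_p(u)\longrightarrow L(u),\qquad u\in J^1,\]
which are natural in $u$ and satisfy the following condition. If $\tau\to\tau'$ sends boxes $b_1,\dots,b_p$, not all equal, to one box $b'$, then $\xi_{(\tau',b')}$ vanishes on the image of $\bigotimes N_a(\tau,b_a)$.

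Finally, we record how naturality will be expressed. Let $\cE$ be the category whose objects consist of $D$, $\langle l\rangle\in\Fin_*$, $I$, $[s]$ and an $l$-tuple of resolutions. Base change, tensor product and pullback make it cofibered in groupoids over
\[\mathrm{CAlg}(M)\times\Fin_*\times(\Delta^m)^{op}\times\Delta^{op}.\]
Pullback preserves cofibrancy because $\Sd K_{I'}\to\Sd K_I$ is an isomorphism on slices. To a tuple we always attach the direct sum of the complexes attached to its members.

A resolution for $[s]$ is a chain of $s$ trivial cofibrations between resolutions for $[0]$. Trivial cofibrations have the same classifying space as all weak equivalences, by the cylinder argument of \cite[Lemma 1.6.3]{Wa}. So by Lemmas \ref{lm:theta} and \ref{lm:sd}, realizing in $[s]$ gives $\COSPAN_m(\cC)_I^l$. Consequently a map $\Cois(A)\to\LagThick(A)$ which is natural on $\cE$ descends to a map of symmetric monoidal $m$-uple Segal spaces over $\COSPAN_m(\cC)$, natural in $D$.

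\subsection{Maurer--Cartan elements}

For a resolution $A$ and $p\geq1$ put
\[\Pol^p(A)=\cH\big(\Omega^1_A\{d\},\dots,\Omega^1_A\{d\};A\{d\}\big)^{S_p},\qquad\g(A)=\bigoplus_{p\geq2}\Pol^p(A).\]
A family of $p$-vectors $\xi_u$ is local exactly when each algebra map
\begin{equation}\label{eq:related}
\bigotimes_{b\mapsto b'}A(\tau,b)\longrightarrow A(\tau',b')
\end{equation}
intertwines $\sum_b\xi_{(\tau,b)}$ with $\xi_{(\tau',b')}$. Intertwining is preserved by the Schouten bracket, and polyvectors on different tensor factors commute. So $\Pol(A)$ and $\g(A)$ are graded dg Lie algebras, strictly functorial on $\cE$.

The following extends \cite[Theorem 4.15]{MS1} to iterated cospans.

\begin{thm}\label{thm:MC}
There is an equivalence $\MC(\g(A))\simeq\Cois(A)$, natural on $\cE$.
\end{thm}
\begin{proof}
Let $\Omega_t$ be the algebra of polynomial forms on $\Delta^t$. A $t$-simplex of $\MC(\g(A))$ makes each $A(u)\otimes\Omega_t$ a $\widehat{\bP}_d$-algebra for which the maps \eqref{eq:related} are morphisms. It thus lifts $J\to\cC^\otimes$ to $\cP^\otimes$ over the base $D\otimes\Omega_t\simeq D$. Lifts over $J$ and over $K_I$ agree, by Lemma \ref{lm:sd} and conservativity. Realizing in $t$ gives a natural map.

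To show that it is an equivalence we may take $s=0$, and we allow any category $K$ over $\cC^\otimes$ in place of $K_I$. The colimit description in the proof of Lemma \ref{lm:sd} shows that both sides are the limits of their values on the simplices of $K$. So let $K=[r]$.

Restriction along the section $[r]\to\Sd[r]$ preserves cofibrancy. It changes neither side, since Lemma \ref{lm:cofibrant} also holds for $J=[r]$. So we may take $J=[r]$. The maps \eqref{eq:related} are then cofibrations, and polyvectors extend along them. Hence both sides are homotopy fiber products of their values on edges over their values on vertices.

For a vertex the claim is Theorem \ref{thm:melani}. For an edge, each side is the fiber product of its value on the source vertex with its values on the arrows \eqref{eq:related}, over its values on the sources of these arrows. The claim for such an arrow is Theorem \ref{thm:melani} in $\mathrm{Fun}([1],M)$, with the projective model structure and the pointwise tensor product.
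\end{proof}

\begin{remark}
Since $\g$ is normal, the degeneracy maps of $\Alg_m(\cP)$ are base changes of those of $\Cospan_m(\cC)$. The latter Segal space is complete \cite{Ha1}, so the former is too. No completion is therefore needed in \eqref{eq:def}.
\end{remark}

\section{The thickening of a coisotropic correspondence}

This section is devoted to the algebraic form of our main result.

\begin{thm}\label{thm:algebraic}
There is an equivalence $\Cois(A)\simeq\LagThick(A)$, natural on $\cE$.
\end{thm}

\subsection{The cotangent diagram}

Let $N_1,\dots,N_p$ be cofibrant cocartesian modules over a resolution $A$. Define a module $\cZ(N_\bullet;L)$ on $J^1$ by the strict universal property
\[\Hom_A\big(N,\cZ(N_1,\dots,N_p;L)\big)=\cH(N,N_1,\dots,N_p;L),\]
where $N$ is any $A$-module on $J^1$ and the right-hand side means local families. For $p=0$ it is $L$.

An element of $\cZ(N_\bullet;L)(u)$ is a natural family of multilinear maps at $v$, indexed by the arrows $u\to v$. The family vanishes when the arguments come from boxes which are not all equal to the image of $u$. Multiplying families termwise gives products
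\[\cZ(N_\bullet;L)\otimes_A\cZ(N'_\bullet;L')\longrightarrow\cZ(N_\bullet,N'_\bullet;L\otimes_AL').\]

\begin{prop}\label{prop:Z}
Up to equivalence, $\cZ(N_\bullet;L)$ is pulled back from $\Sigma_I$, and its formation commutes with pullback along $I'\to I$. There are equivalences, compatible with products,
\[\cZ(N_\bullet;L)_c\simeq\uHom_{A_c}(\bar N_{1,c}\otimes\dots\otimes\bar N_{p,c},L_c).\]
\end{prop}
\begin{proof}
Let $u=(\tau,b)$ and let $x$ be the image of $\tau$. We have $x/K_I=K_{I_x}$. Take $N$ to be free on a generator $W$ at $u$. The second part of Lemma \ref{lm:sd} then gives
\[\Hom\big(W,\cZ(N_\bullet;L)(u)\big)\simeq\cH\big(F_b(W),x^*N_\bullet;x^*L\big),\]
naturally in $u$. So $\cZ$ comes from $K_I^1$ and commutes with pullback. The module $F_b(W)$ vanishes on all elementary boxes of $I_x$ except $b$. By the Segal property, $\cZ$ inverts inert maps.

It follows that $\cZ$ inverts every color-preserving map $(x,b)\to(y,b')$. Indeed, using inert maps we may assume that $I_y=\one$ and that $I_y\to I_x$ preserves endpoints. The surjection $I_x\to\one$ defined by $b$ is then a map over $I$. It gives a common section of our map and of an inert map.

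The color functor is a localization at the color-preserving maps. It suffices to see this for $m=1$. Passing to images, which is an adjoint functor, replaces $K^1_{[i]}$ by the poset of pairs of non-empty subsets $T_0,T_1\subset[i]$ with $\max T_0\leq\min T_1$. On this poset the color functor has the fully faithful left adjoint $[u,v]\mapsto([0,u],[v,i])$. Thus $\cZ$ comes from $\Sigma_I$.

To compute the value at $c$, pull back along $\hat c$ and apply Proposition \ref{prop:local}. Both maps in that proposition respect products.
\end{proof}

Define a diagram of graded commutative algebras $Z=Z_A$ by
\[Z(p)=\cZ\big(\Omega^1_A\{d\},\dots,\Omega^1_A\{d\};A\big)^{S_p},\qquad p\geq0.\]
Since $\bL_A$ has dualizable values, Proposition \ref{prop:Z} gives $Z\simeq\Sym_AZ(1)$. It also shows that the strict comparison maps for pullback, base change and tensor product are equivalences.

An element of $Z(u)$ is a family of polyvectors such that each map \eqref{eq:related} intertwines its member on the tensor factor of $u$ with its member on the target. This condition is preserved by the bracket with a local family. So $\Pol(A)$ acts on $Z$ by derivations, naturally on $\cE$.

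\subsection{Integration}

We next show that integrating $Z$ gives back the local polyvectors. Put $\cI^0(L)=\Hom_{\Sigma_I}(R_m,\Gamma L)$. The projection $R_\bullet\to R_m[m]$ induces a map $\cI^0\to\cI$ of functors on $K_I$.

\begin{lm}\label{lm:extension}
Let $Q$ be the cofiber of $\cI^0(L)\to\cI(L)$. Then $\Hom_{K_I}(Q\otimes G,G')=0$ for all normal functors $G$ and $G'$.
\end{lm}
\begin{proof}
Consider the functor which sends $x\in K_I$ to the tuple of images of its components. It is a cocartesian fibration. Its fibers are products of copies of $\Delta^{op}$, one for each element of each image. Normal functors factor through it. So it suffices to show that the colimit of $Q$ over each fiber vanishes.

Now $Q$ is a finite extension of shifts of functors $Q_T$, for $T\subsetneq\{1,\dots,m\}$. Here $Q_T(x)$ is the sum of the $\Gamma L_{x(c)}$ over the elementary boxes $c$ of $I_x$ which have length $1$ exactly in the directions in $T$. Choose $a\notin T$ and split the sum according to the value $w$ of $x_a$ on $c$. As a functor of $[j]=x_a^{-1}(w)$, each summand is $k^{[j]}\otimes V$ with $V$ constant. The simplicial vector space $[j]\mapsto k^{[j]}$ is acyclic.
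\end{proof}

For a box $c$ let $[c]\in R_m(c)$ be the sum of its unit boxes. These chains are natural in $I$, and for $x\to y$ we have $[y(b')]=\sum_{b\mapsto b'}[x(b)]$. Evaluating on them gives a natural map
\[\cI^0(L)\longrightarrow\lim_{x\in K_I}\bigoplus_b\Gamma L_{x(b)}\simeq\Hom_J\Big(C,\bigoplus_b\Gamma L(-,b)\Big).\]
Now apply this to $\cZ(N_\bullet;L)$ with $p\geq1$, and take the member at $\id_u$ of each element of $\cZ(N_\bullet;L)(u)$. The result is a local family. Indeed, in the sum over $b\mapsto b'$, the term $b$ contributes only when all arguments come from $b$. We obtain a map
\[\mathrm{ev}\colon\cI^0\big(\cZ(N_\bullet;L)\big)\longrightarrow\cH(C\otimes N_1,N_2,\dots,N_p;L)\simeq\cH(N_\bullet;L).\]

\begin{prop}\label{prop:integration}
The map $\mathrm{ev}$ extends uniquely to a map of functors on $K_I$
\[\textstyle\int\colon\cI\big(\cZ(N_\bullet;L)\big)\longrightarrow\cH(N_\bullet;L),\]
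and this map is an equivalence. The resulting equivalence
\[\bigoplus_{p\geq1}\cI\big(Z(p)\{d\}\big)\simeq\Pol(A)\]
is natural on $\cE$ and equivariant for $\Pol(A)$.
\end{prop}
\begin{proof}
Existence and uniqueness follow from Lemma \ref{lm:extension}. Both sides are normal and Segal, so it suffices to take $I=\one$ and compare $\cI^\circ=\cI^0$ with $\cH^\circ$. By Propositions \ref{prop:local} and \ref{prop:Z} we may replace each $N_a$ by $(\bar N_a)_!$. Both sides are then computed by evaluation at $\id_\one$, and $\mathrm{ev}$ is the identity.

For polyvectors, $\mathrm{ev}$ is natural on $\cE$ and equivariant by construction. We need the vanishing of equivariant maps $Q\to\Pol$ on $\cE$. By the Chevalley--Eilenberg resolution, it suffices to treat plain maps $Q\otimes\wedge^q\Pol\to\Pol$. The complex of maps on $\cE$ is the limit of the complexes of maps on the undercategories $e/\cE$. Each of these is the product of some $K_I$ with another category. So Lemma \ref{lm:extension} applies.
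\end{proof}

By uniqueness, $\int$ is natural in the modules and inherits the compatibility of $\mathrm{ev}$ with termwise products.

\subsection{The canonical form}

We construct the symplectic form on $Z$ through the Tulczyjew isomorphism $TT^*\cong T^*T$. Let $\Omega=\Sym_A(\Omega^1_A[-1])$, without its de Rham differential. It is a resolution of a cell in objects graded by form degree. Form $Z_\Omega$ and $\Pol(\Omega)$ with $d+1$ in place of $d$. If a $p$-vector on $\Omega$ raises form degree by $e$, we assign it form degree $p+e$. This is never negative, and the Schouten bracket has form degree $-1$.

A $p$-vector of form degree $0$ is determined by its values on one-forms. So it is the contraction $i_\xi$ with a unique $p$-vector $\xi$ on $A$. This identifies the form degree $0$ part of $Z_\Omega$ with $Z$.

The de Rham differential is a local vector field $\varpi\in\Pol^1(\Omega)$ of form degree $2$. The operator $[\varpi,-]$ is a square-zero derivation of $Z_\Omega$ of form degree $1$. The universal property of the de Rham algebra gives a map $\DR(Z)\to Z_\Omega$.

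\begin{lm}\label{lm:tulczyjew}
The map $\DR(Z)\to Z_\Omega$ is an equivalence. In weight $1$, the symbol corresponds to restriction of derivations from $\Omega$ to $A$.
\end{lm}
\begin{proof}
Both sides are free over $\Omega$ on their weight $1$ parts. Put $N=Z(1)$. The weight $1$ part of the source is an extension of $\Omega\otimes_AN[-1]$, generated by $\ddr N$, by $\Omega\otimes_AN$. Restricting derivations to $A$ exhibits $Z_\Omega(1)$ as an extension of the same two modules, by Proposition \ref{prop:Z}. The map sends $\xi$ to $i_\xi$, and it sends $\ddr\xi$ to the Lie derivative $[\varpi,i_\xi]$, whose restriction to $A$ is $\pm\xi$. So it is an equivalence on both ends. The symbol is the projection to the quotient in form degree $2$.
\end{proof}

For $\xi\in\g(A)$ put $L_\xi=[\varpi,i_\xi]$, the Koszul bracket of $\xi$. Up to Koszul signs, it sends $(\ddr a_1,\dots,\ddr a_p)$ to $\ddr\xi(a_1,\dots,a_p)$ and $(a_1,\ddr a_2,\dots,\ddr a_p)$ to $\xi(a_1,\dots,a_p)$. Evaluating on exact one-forms gives the derived bracket formula $[L_\xi,i_\eta]=i_{[\xi,\eta]}$. Since $[\varpi,\varpi]=0$, we also get
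\[[L_\xi,L_\eta]=L_{[\xi,\eta]},\qquad[L_\xi,\varpi]=0.\]
So $\g(A)$ acts on $Z_\Omega$, extending its action on $Z$ and commuting with $[\varpi,-]$. In particular the equivalence of Lemma \ref{lm:tulczyjew} is equivariant.

The element $\varpi$ is closed for both differentials and is $\g(A)$-invariant. It is natural on $\cE$, because de Rham differentials add under tensor products. Apply Proposition \ref{prop:integration} to $\Omega$, with the action of $\varpi$ and of the $L_\xi$. Together with Lemma \ref{lm:tulczyjew}, this turns $\varpi$ into a map of graded $\g(A)$-modules
\[\omega_A\colon k(1)\longrightarrow\cI\big(\DR^{\geq2}(Z)\{d+2\}\big)=\Gamma\lim\nolimits_{\Sigma_I}\DR^{\geq2}(Z)\{n+3\},\]
natural on $\cE$.

The restriction of $\varpi$ to $A$ is the universal derivation. So the symbol $\lambda$ of $\omega_A$ corresponds to the identity under
\begin{equation}\label{eq:liouville}
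\cI\big(Z(1)\otimes_A\bL_A\{d\}\big)\simeq\cI\big(\cZ(\bL_A;\bL_A)\big)\simeq\Hom_A(\bL_A,\bL_A),
\end{equation}
up to a universal sign which we absorb into $\omega_A$.

\begin{lm}\label{lm:perfect}
The symbol $\lambda$ is perfect. In particular $Z$ is an $I$-cell of graded algebras.
\end{lm}
\begin{proof}
We check Lemma \ref{lm:duality}(2). Pulling back along $\hat c$, we may take $I=c=\one$. Write $L=\bL_A$ and apply $L\to\bar L_!$ to the second factor. By \eqref{eq:liouville}, the image of $\lambda$ corresponds to the map $L\to\bar L_!$ itself. Under Proposition \ref{prop:local} this is the identity of $\bar L$. So the image of $\lambda$ is the coevaluation for the duality of Proposition \ref{prop:Z}. By Lemma \ref{lm:duality}(3), $Z(1)$ is cocartesian, and hence $Z\simeq\Sym_AZ(1)$ is a cell.
\end{proof}

A Maurer--Cartan element is a map $\pi\colon\fe\to\g(A)$. Restricting the action along $\pi$ makes $Z$ a cell of thickenings, and makes $\omega_A$ an isotropic structure on it with perfect symbol. We obtain a map
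\begin{equation}\label{eq:comparison}
\MC(\g(A))\longrightarrow\LagThick(A),
\end{equation}
natural on $\cE$.

\subsection{Proof of Theorem \ref{thm:algebraic}}

By Theorem \ref{thm:MC}, it remains to show that \eqref{eq:comparison} is an equivalence for a fixed $A$. We omit shifts and twists from the notation.

\emph{Step 1: the underlying graded object.} Forgetting the mixed structure of a Lagrangian cell leaves a graded algebra $\Sym_AN$ with a closed form of weight $1$. By Lemma \ref{lm:euler} this is a pair $(N,\lambda')$ with $\lambda'$ perfect. By Lemma \ref{lm:duality}(1), such a pair is an object corepresenting $\cI(-\otimes_A\bL_A)$. The space of such pairs is contractible, since it contains $(Z(1),\lambda)$. Therefore $\LagThick(A)$ is the space of ways to make the pair $(Z,\omega_A)$ equivariant for $\fe$.

\emph{Step 2: equivariant structures.} Let $\fd$ be the graded Lie algebra of derivations of positive weight of a cofibrant model of the diagram $Z$. Let $\fh$ be a Lie algebra in positive weights. Restricting the action of $\fd$ identifies $\Map(\fh,\fd)$ with the space of lifts of $Z$ to algebras in $\fh$-modules. Indeed, both sides send colimits in $\fh$ to limits, and for $\fh$ free on one generator both are the space of derivations of the given weight and degree.

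Given such a lift, making $\omega_A$ equivariant means extending it to a Chevalley--Eilenberg cocycle of $\fh$. This is the same as lifting $\fh\to\fd$ to the homotopy stabilizer $\fs$ of $\omega_A$. Here $\fs$ is the semidirect product of $\fd$ with the shifted module of forms, with differential twisted by $\omega_A$, so that
\[\fs(p-1)=\mathrm{fib}\Big(\fd(p-1)\xrightarrow{\ v\mapsto L_v\omega_A\ }\cI\big(\DR^{\geq2}(Z)(p)\big)\Big),\qquad p\geq2.\]
Thus $\LagThick(A)\simeq\MC(\fs)$. The $\g(A)$-equivariant structure constructed above is a map $\g(A)\to\fs$, and this map induces \eqref{eq:comparison}. We show that it is an equivalence.

\emph{Step 3: Hamiltonians.} Use a model $\Sym_AN$ of $Z$ with $N$ cofibrant. The form $\omega_A$ has weight $1$, so it has no term quadratic in $\ddr N$. Hence contraction with its $2$-form component gives a map of fiber sequences
\[
\xymatrix{
\Hom_A(N,Z)\ar[r]\ar[d] & \Hom_Z(\bL_Z,Z)\ar[r]\ar[d] & \Hom_A(\bL_A,Z)\ar[d]\\
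\cI(Z\otimes_A\bL_A)\ar[r] & \cI(\bL_Z)\ar[r] & \cI(Z\otimes_AN).
}
\]
Up to sign, the outer maps are induced by $\lambda$ and by its transpose. They are equivalences by Lemma \ref{lm:perfect}, so the middle map is one too.

By the Cartan formula, $v\mapsto i_v\omega_A$ is a null-homotopy of $v\mapsto L_v\omega_A$ in forms of degree $\geq1$. So we get a map from $\fs(p-1)$ to
\[\mathrm{fib}\Big(\cI(\bL_Z(p))\longrightarrow\cI\big(\DR^{\geq2}(Z)(p)\big)\Big)=\cI\big(\DR^{\geq1}(Z)(p)\big),\]
and it is an equivalence. By Lemma \ref{lm:euler}, contracting the one-form component with the Euler derivation identifies this complex with $\cI(Z(p))$. The composite sends an element over $v\in\fd$ to $\pm i_v\lambda$. In other words, the composite
\begin{equation}\label{eq:hamiltonian}
\fs(p-1)\to\Hom_A\big(\bL_A,Z(p-1)\big)\xrightarrow{\ \lambda\ }\cI\big(Z(1)\otimes_AZ(p-1)\big)\to\cI(Z(p))
\end{equation}
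is an equivalence. Its first map restricts a derivation to $A$, and its last map is the product.

\emph{Step 4: the composite.} Let $\xi\in\Pol^p(A)$ be a cocycle. Its image in $\Hom_A(\bL_A,Z(p-1))$ is $\ddr a\mapsto[\xi,a]$. Under the universal property of $\cZ$, this is the local family $\xi$ with its first argument singled out.

By \eqref{eq:liouville} and the naturality of $\int$, for every module $L$ the composite
\[\Hom_A(\bL_A,L)\xrightarrow{\ \lambda\ }\cI(Z(1)\otimes_AL)\simeq\cI\big(\cZ(\bL_A;L)\big)\xrightarrow{\ \int\ }\Hom_A(\bL_A,L)\]
is the identity on cohomology. Take $L=Z(p-1)$. Under $\mathrm{ev}$, the product $Z(1)\otimes_AZ(p-1)\to Z(p)$ corresponds to the sum over the $p$ positions of the distinguished argument, since this holds at each $u\in J^1$. By uniqueness the same is true under $\int$.

So \eqref{eq:hamiltonian}, followed by the equivalence $\int\colon\cI(Z(p))\to\Pol^p(A)$, sends the image of the class of $\xi$ to $\pm p\,\xi$. Hence $\g(A)\to\fs$ is an equivalence, and Theorem \ref{thm:algebraic} follows.\qed

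\section{Derived stacks}\label{sect:stacks}

We now globalize Theorem \ref{thm:algebraic} and draw its consequences.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For all $n\in\mathbb Z$ and $m\geq0$ there is an equivalence of symmetric monoidal $(\infty,m)$-categories
\[\CoisCorr^n_m\simeq\LagThick^{n+1}_m\]
over $\Span_m(\dArt)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:algebraic} and Section \ref{sect:strict}, there is a symmetric monoidal functor $\Alg_m(\cP)\to\Cospan_m(\cT)$ over $\Cospan_m(\cC)$ which is an equivalence onto the Lagrangian cells. It is natural in $D\in\mathrm{CAlg}(M)$. All these functors of $D$ invert weak equivalences, so naturality also holds on the $\infty$-category of commutative algebras.

Put $D=\bD(S)$ and take the limit over $\Spec S\to X_{DR}$. We get the same statement for $\cP_X$, $\cT_X$ and $\cC_X$, naturally in $X$. Now apply $\Span_m(\dArt;-)$ and pull back along the bottom arrow of \eqref{eq:def}. The source becomes $\CoisCorr^n_m$. By \eqref{eq:HMS}, and since $\Cospan_m$ preserves fiber products, the target becomes $\Span_m(\Thick^{n+1})$.

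The image consists of the spans such that, for each box $c$, the cell obtained by pulling back the faces of $c$ to $X_c$ is Lagrangian. By (F1) and Lemma \ref{lm:duality}(3), this is $\LagThick^{n+1}_m$.
\end{proof}

Formal completion, as in Proposition \ref{prop:completion}, preserves products and fiber products. So every iterated span of $(n+1)$-shifted isotropic morphisms $X_c\to Y_c$ of Artin stacks which satisfies the Lagrangian condition makes $(X_c)$ an $n$-shifted coisotropic correspondence. This construction is a symmetric monoidal functor.

\subsection{Coisotropic intersections}

\begin{cor}
Let $X$ be an $n$-shifted Poisson stack with thickening $Y$. Let $L_1,L_2\to X$ be coisotropic morphisms, with thickenings $L_1',L_2'\to Y$. Equip $L_1\times_XL_2$ with the $(n-1)$-shifted Poisson structure of \cite[Theorem 3.6]{MS2}. Then its Lagrangian thickening is
\[L_1\times_XL_2\longrightarrow L_1'\times_YL_2',\]
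with the $n$-shifted form of the Lagrangian intersection.
\end{cor}
\begin{proof}
That Poisson structure is defined by a relative tensor product of $\bP_n$-algebras. It is therefore a composite $\mathrm{pt}\to X\to\mathrm{pt}$ in $\CoisCorr^n_1$, and Theorem \ref{thm:main} preserves composites.

It remains to see that on endomorphisms of the point our equivalence is the one for $m=0$ and shift $n-1$. For a cell $D\to B\leftarrow D$ we have $\bL_A=(\bL_B)_!$, and $\cI^0=\cI$ on the diagrams involved. So evaluation at $\id_\one$ identifies $\g(A)$, $Z_A$ and $\omega_A$ with those of $B$.
\end{proof}

\subsection{Non-degenerate coisotropic structures}

Let $\pi$ be a coisotropic structure and let $c$ be an elementary box of dimension $j$. The mixed structure $Z(0)\to Z(1)[1]$ is contraction with the bivector of $\pi$. It gives a map
\[\pi^\sharp\colon\bL_{X_c}\longrightarrow\bT_{X_c/\partial X_c}[j-n].\]
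We call $\pi$ \emph{non-degenerate} if all these maps are equivalences. For $j\leq1$ this is \cite[Definition 4.3]{MS2} written in terms of modules.

\begin{cor}
Theorem \ref{thm:main} restricts to a symmetric monoidal equivalence between the non-degenerate part of $\CoisCorr^n_m$ and $\Lag^n_m$. In particular $\Cois^{nd}(f,n)\simeq\mathrm{Lagr}(f,n)$ for every $f\colon L\to X$.
\end{cor}
\begin{proof}
Non-degeneracy says that the canonical maps $\DR(\cB_{X_c})\to Z_c$ are equivalences. The functor $\DR$ is a fully faithful left adjoint to $Z\mapsto Z(0)$. By Proposition \ref{prop:completion} and (F2), the full subcategory of $\Thick^{n+1}$ on these thickenings is the category of stacks with an $n$-shifted closed $2$-form. It is closed under products and fiber products.

On this subcategory the symbol is the underlying $2$-form, up to sign. So the Lagrangian condition asks that all the maps $\bT_{X_c/\partial X_c}\to\bL_{X_c}[n-j]$ be equivalences. This is the condition defining $\Lag^n_m$. For the last claim take $m=1$ and the fiber over $X\leftarrow L\to\mathrm{pt}$.
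\end{proof}

\subsection{Gauge transformations}

An $n$-shifted isotropic structure $\beta$ on an iterated span is a lift of the span to stacks with an $n$-shifted closed $2$-form. Its symbol gives maps $\beta^\sharp\colon\bT_{X_c/\partial X_c}\to\bL_{X_c}[n-j]$.

\begin{cor}
Let $\pi$ be a coisotropic and $\beta$ an isotropic structure on the same iterated span. Suppose $1+\pi^\sharp\beta^\sharp$ is invertible for every elementary box. Then there is a coisotropic structure $\pi^\beta$ with the same underlying thickenings as $\pi$ and with
\[(\pi^\beta)^\sharp=(1+\pi^\sharp\beta^\sharp)^{-1}\pi^\sharp.\]
The assignment $(\pi,\beta)\mapsto\pi^\beta$ is a symmetric monoidal functor of $(\infty,m)$-categories, and $(\pi^\beta)^{\beta'}\simeq\pi^{\beta+\beta'}$ whenever the left-hand side is defined.
\end{cor}
\begin{proof}
View $\beta$ as an isotropic structure on $\DR(\cB_X)$ and push it along $\DR(\cB_X)\to Z$. The functor $(Z,\omega,\beta)\mapsto(Z,\omega+\beta)$ is symmetric monoidal and preserves fiber products, so it acts on iterated spans.

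Regard the symbol of $\omega$ as the equivalence $\lambda\colon\bT_{X_c/\partial X_c}\to\bL_{X_c/Y_c}[n-j]$. The mixed structure on $Z(0)$ is then $\lambda\pi^\sharp$. So the symbol of $\omega+\beta$ is $\lambda(1+\pi^\sharp\beta^\sharp)$, which is perfect exactly under our hypothesis. Define $\pi^\beta$ by Theorem \ref{thm:main}. The mixed structure has not changed, which gives the formula for $(\pi^\beta)^\sharp$. The last claim is the associativity of addition.
\end{proof}

\begin{thebibliography}{CPTVV}

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications \textbf{51} (2004).

\bibitem[Ca]{Ca} D. Calaque, Shifted cotangent stacks are shifted symplectic, arXiv:1612.08101.

\bibitem[CCN]{CCN} D. Calaque, R. Campos, J. Nuiten, Lie algebroids are curved Lie algebras, arXiv:2103.10728.

\bibitem[CHS]{CHS} D. Calaque, R. Haugseng, C. Scheimbauer, The AKSZ construction in derived algebraic geometry as an extended topological field theory, arXiv:2108.02473.

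\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, Shifted Poisson structures and deformation quantization, J. Topol. \textbf{10} (2017) 483--584.

\bibitem[CS]{CS} D. Calaque, P. Safronov, Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone, preprint (2024).

\bibitem[Ha1]{Ha1} R. Haugseng, Iterated spans and classical topological field theories, arXiv:1409.0837.

\bibitem[Ha2]{Ha2} R. Haugseng, The higher Morita category of $E_n$-algebras, Geom. Topol. \textbf{21} (2017) 1631--1730.

\bibitem[HMS]{HMS} R. Haugseng, V. Melani, P. Safronov, Shifted coisotropic correspondences, arXiv:1904.11312.

\bibitem[Mc]{Mc} M. McCord, Singular homology groups and homotopy groups of finite topological spaces, Duke Math. J. \textbf{33} (1966) 465--474.

\bibitem[Me]{Me} V. Melani, Poisson bivectors and Poisson brackets on affine derived stacks, Adv. Math. \textbf{288} (2016) 1097--1120.

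\bibitem[MS1]{MS1} V. Melani, P. Safronov, Derived coisotropic structures I: affine case, arXiv:1608.01482.

\bibitem[MS2]{MS2} V. Melani, P. Safronov, Derived coisotropic structures II: stacks and quantization, arXiv:1704.03201.

\bibitem[Pri1]{Pri1} J. Pridham, Shifted Poisson and symplectic structures on derived $N$-stacks, J. Topol. \textbf{10} (2017) 178--210.

\bibitem[Pri2]{Pri2} J. Pridham, Quantisation of derived Lagrangians, arXiv:1607.01000.

\bibitem[PS]{PS} B. Pym, P. Safronov, Shifted symplectic Lie algebroids, arXiv:1612.09446.

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, Shifted symplectic structures, Publ. Math. IHES \textbf{117} (2013) 271--328.

\bibitem[Sa]{Sa} P. Safronov, Braces and Poisson additivity, arXiv:1611.09668.

\bibitem[Sp]{Sp} T. Spaide, Shifted symplectic and Poisson structures on spaces of framed maps, arXiv:1607.03807.

\bibitem[SW]{SW} P. \v Severa, A. Weinstein, Poisson geometry with a 3-form background, Progr. Theoret. Phys. Suppl. \textbf{144} (2001) 145--154.

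\bibitem[Sz]{Sz} K. Szumi\l o, Frames in cofibration categories, J. Homotopy Relat. Struct. \textbf{12} (2017) 577--616.

\bibitem[To1]{To1} N. Tomi\'c, Shifted Lagrangian thickenings of shifted Poisson derived schemes, preprint (2025).

\bibitem[To2]{To2} N. Tomi\'c, AKSZ construction for shifted Poisson structures, arXiv:2601.04064.

\bibitem[Wa]{Wa} F. Waldhausen, Algebraic $K$-theory of spaces, Lecture Notes in Math. \textbf{1126} (1985) 318--419.

\end{thebibliography}
\end{document}
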